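\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{property}{Property}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title[Sharp pathwise convergence of the Euler scheme]{Optimal rates and a converse for the pathwise convergence of the Euler scheme}
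\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allan, Kwossek, Liu and Pr\"omel proved that the first order Euler scheme for a c\`adl\`ag rough differential equation converges if the driving path has Property (RIE). We determine the optimal error estimate in this setting, under weaker assumptions on both the path and the coefficients, and show by examples that none of its terms can be improved. We also prove a converse: if the coefficients may depend on a controlled path, then Property (RIE), up to subsequences and an arbitrarily small loss in the exponent, is necessary and sufficient for convergence. For It\^o processes we obtain the sharp almost sure rate, including its logarithmic factor, along arbitrary deterministic partitions with mesh $o(1/\log n)$, outside a null set which does not depend on the coefficients.
\end{abstract}

\maketitle

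\section{Introduction}

Many systems subject to noise are modelled by an equation of the form
\begin{equation}\label{eq:intro}
  Y_t = y_0 + \int_0^t b(s,Y_s) \dd s + \int_0^t \sigma(s,Y_s) \dd X_s, \qquad t \in [0,T],
\end{equation}
with an $\R^d$-valued c\`adl\`ag signal $X$ and an $\R^k$-valued solution $Y$. The simplest way to approximate $Y$ along partitions $\cP^n = \{0 = t^n_0 < \cdots < t^n_{N_n} = T\}$ is the Euler scheme
\begin{equation}\label{eq:Euler}
  Y^n_t = y_0 + \sum_{j \,:\, t^n_{j+1} \leq t} \Big( b(t^n_j,Y^n_{t^n_j}) (t^n_{j+1} - t^n_j) + \sigma(t^n_j,Y^n_{t^n_j}) (X_{t^n_{j+1}} - X_{t^n_j}) \Big).
\end{equation}
For a semimartingale $X$ and fixed coefficients, its almost sure convergence along suitable partitions is classical; see, e.g., \cite{Bichteler,Karandikar,Gyongy}.

Rough path theory allows one to ask for which individual paths $X$ the scheme converges for all coefficients at once. Davie \cite[Theorem~7.1]{Davie} gave a sufficient condition for H\"older rough paths and uniform steps. It yields a power rate for Brownian motion, outside a single null set. A related analysis, based on sums of truncation errors, is due to Shardlow and Taylor \cite{ST}. The most general result that we know of is that of Allan, Kwossek, Liu and Pr\"omel \cite[Theorem~2.3]{AKLP}. It assumes that $X$ has Property (RIE) of \cite{PP,ALP} for some $p \in (2,3)$, and that $b \in C^2_b$ and $\sigma \in C^3_b$. Write $X^n$ for the piecewise constant approximation of $X$, and $E^n$ for the error of the left-point Riemann sums for $\int_0^\cdot X \otimes \d X$. Their estimate in $p'$-variation reads
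\begin{equation}\label{eq:old}
  \|Y^n - Y\|_{p'} \lesssim |\cP^n|^{\alpha} + \|X^n - X\|_\infty^{1 - \frac{p}{p'}} + \|E^n\|_\infty^{1 - \frac{p}{p'}}, \qquad p' \in (p,3), \quad 0 < \alpha < \tfrac{1}{p'}.
\end{equation}
Property (RIE) has since been extended to other Riemann sums \cite{DKP}. To our knowledge, neither the optimal form of \eqref{eq:old} nor the necessity of Property (RIE) has been determined.

We address both questions. Under Property (RIE), for bounded Lipschitz $b$ and $\sigma \in C^\nu_b$ with $\nu > p$, we prove that
\begin{equation}\label{eq:new}
  \|Y^n - Y\|_{p'} \lesssim |\cP^n|^{\frac12} + \|X^n - X\|_{p'} + \|E^n\|_\infty^{\frac{3-p}{2}}, \qquad p' \in [p,\infty].
\end{equation}
In the supremum norm, \eqref{eq:old} gives exponents below $\frac1p$, $\frac{3-p}{3}$ and $\frac{3-p}{3}$, whereas \eqref{eq:new} gives $\frac12$, $1$ and $\frac{3-p}{2}$. The middle term in \eqref{eq:new} is the exact error for the equation $\d Y = \d X$, and Theorem~\ref{thm:sharp} shows that neither of the other two terms can be replaced by one of smaller order. The estimate is a special case of Theorem~\ref{thm:main}. That theorem replaces the control function in Property (RIE) by a bound on the $r$-variation of $E^n$ along $\cP^n$, for any $r < \frac{p}{p-1}$, and this range of $r$ is again optimal.

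In particular, Property (RIE) is not necessary for convergence when the coefficients are smooth functions of time and state. In Theorem~\ref{thm:converse} we show that it becomes necessary and sufficient, up to subsequences and an arbitrarily small loss in $p$, when they may also depend on a controlled path. This is the pathwise analogue of allowing random coefficients.

For It\^o processes we prove in Theorem~\ref{thm:Ito} that, almost surely and for all coefficients simultaneously, the uniform error is $O\big(\sqrt{|\cP^n| \log (n/|\cP^n|)}\big)$ whenever $|\cP^n| \log n \to 0$. Both the rate and the mesh condition are sharp for Brownian motion. The uniform rate which follows from \cite[Proposition~3.6]{AKLP}, for dyadic partitions, is $|\cP^n|^{\frac16 - \epsilon}$.

The proof of \eqref{eq:old} uses the continuity of the It\^o--Lyons map. We instead combine a priori bounds in the manner of \cite{Davie} with a linear recursion for the error, driven by the sums of local iterated integrals. Liu and Tindel \cite{LT} used such a recursion for fractional Brownian motion. The exact exponents come from Young's point removal argument \cite{Young36,Young38} and from a new observation (Lemma~\ref{lem:cell}): between two partition points, the whole rough path is dominated by its quadratic variation and by $E^n$.

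\medskip

\noindent \textbf{Organization of the paper:} Section~\ref{sec:RDE} contains the error estimate, the examples and the converse. Section~\ref{sec:SDE} treats It\^o processes and c\`adl\`ag semimartingales. The appendices contain the proof of a sewing lemma and two existence statements. Numbered references to \cite{AKLP} are to its arXiv version.

\section{The Euler scheme for rough differential equations}\label{sec:RDE}

\subsection{Essentials on rough paths and sewing}

Fix $T > 0$ and $p \in (2,3)$. Vectors and tensors carry the Euclidean norm. For a path $Z$ we write $Z_{s,t} = Z_t - Z_s$ and $\Delta Z_t = Z_t - Z_{t-}$. For a two-parameter function $G$, an interval $I$ and $q \in [1,\infty)$ we set
\begin{equation*}
  \delta G_{s,u,t} := G_{s,t} - G_{s,u} - G_{u,t}, \qquad \|G\|_{q,I}^q := \sup_{u_0 < \cdots < u_m \text{ in } I} \, \sum_i |G_{u_i,u_{i+1}}|^q,
\end{equation*}
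omitting $I$ if $I = [0,T]$. For a path, $\|\cdot\|_q$ refers to its increments, and $\|\cdot\|_\infty$ is the supremum norm. For $\nu \in (m,m+1]$, the space $C^\nu_b$ consists of the functions in $C^m_b$ whose $m$-th derivative is $(\nu - m)$-H\"older continuous.

A \emph{$p$-rough path} is a c\`adl\`ag pair $\bX = (X,\X)$ with $\|X\|_p + \|\X\|_{p/2} < \infty$ which satisfies Chen's relation $\delta \X_{s,u,t} = X_{s,u} \otimes X_{u,t}$. By this relation, $|\bX_{s,t}| := \max\{|X_{s,t}|, (2|\X_{s,t}|)^{1/2}\}$ satisfies $|\bX_{s,t}| \leq |\bX_{s,u}| + |\bX_{u,t}|$.

As in \cite{AKLP}, a c\`adl\`ag pair $(Z,Z')$ is a \emph{controlled path} if, for some $\beta \in (1 - \frac2p,\frac1p]$,
\begin{equation}\label{eq:controlled}
  \|Z'\|_{1/\beta} + \|R^Z\|_{1/(\beta + 1/p)} < \infty, \qquad \text{where} \quad R^Z_{s,t} := Z_{s,t} - Z'_s X_{s,t}.
\end{equation}
The rough integral $\int Z \dd \bX$ is then the limit, under refinement, of the sums $\sum (Z_u X_{u,v} + Z'_u \X_{u,v})$. It is controlled with derivative $Z$, its jump at time $t$ is $Z_{t-} \Delta X_t + Z'_{t-} \X_{t-,t}$, and
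\begin{equation}\label{eq:remainder}
  \Big| \int_s^t Z \dd \bX - Z_s X_{s,t} - Z'_s \X_{s,t} \Big| \lesssim \|R^Z\|_{1/(\beta + 1/p),[s,t]} \|X\|_{p,[s,t]} + \|Z'\|_{1/\beta,[s,t]} \|\X\|_{p/2,[s,t]};
\end{equation}
see \cite{FZ,ALP}. Given a controlled path $(H,H')$, we consider the rough differential equation (RDE)
\begin{equation}\label{eq:RDE}
  Y_t = y_0 + \int_0^t b(H_s,Y_s) \dd s + \int_0^t \sigma(H_s,Y_s) \dd \bX_s, \qquad t \in [0,T].
\end{equation}
We write $Z = (H,Y)$, $F = \sigma(Z)$, $Z' = (H',F)$ and $F' = \D\sigma(Z) Z'$. A \emph{solution} is a path $Y$ such that $(Y,F)$ is controlled and \eqref{eq:RDE} holds with the integrand $(F,F')$. Its Euler approximation is given by \eqref{eq:Euler}, with $H_{t^n_j}$ as the first argument of $b$ and $\sigma$. Equation \eqref{eq:intro} is the case $H_t = t$, $H' = 0$.

A \emph{clock} is a non-decreasing right-continuous function $V$ on $[0,T]$ with $V_0 = 0$. If $G$ is jointly right-continuous and $\|G\|_q < \infty$, then the right-continuous version of $t \mapsto \|G\|_{q,[0,t]}^q$ provides a clock with $|G_{s,t}|^q \leq V_{s,t}$ and $V_T \leq \|G\|_q^q$. The following sewing lemma is proved in Appendix~\ref{app:sewing}.

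\begin{lemma}\label{lem:sewing}
Let $I \subset [0,T]$ be a compact interval or a finite set, and let $G_{s,t}$ be defined for $s \leq t$ in $I$. Assume that
\begin{enumerate}
  \item[(a)] $|G_{s,t}| \leq \widetilde{V}_{s,t}$ for some clock $\widetilde{V}$, and, for all $s < t$ in $I$, the infimum of $|\sum_{[u,v] \in \pi} G_{u,v}|$ over the partitions $\pi \subset I$ of $[s,t]$ is zero;
  \item[(b)] $|\delta G_{s,u,t}| \leq \psi(V_{s,t}) + K |G_{s,u}| V_{s,t}^{1/p}$ for all $s < u < t$ in $I$, where $V$ is a clock, $K \geq 0$, and $\psi \geq 0$ is non-decreasing with $\int_0^1 \psi(z) z^{-2} \dd z < \infty$.
\end{enumerate}
Then, with a constant depending only on $p$, $K$ and an upper bound for $V_T$,
\begin{equation*}
  |G_{s,t}| \lesssim V_{s,t} \int_0^{4V_{s,t}} \psi(z) z^{-2} \dd z.
\end{equation*}
\end{lemma}

Condition (a) holds in the two situations in which we use the lemma. Either $I$ is finite and $G$ vanishes on neighbouring points, or $G$ is the remainder of a rough integral, as in \eqref{eq:remainder}.

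\subsection{The optimal rate of convergence}

Let $(\cP^n)_{n \in \N}$ be partitions of $[0,T]$ with mesh $|\cP^n| \to 0$. We abbreviate $t_j = t^n_j$ and $h_j = t_{j+1} - t_j$, and call $[t_j,t_{j+1}]$ a \emph{cell}. Let $\gamma^n_t = \max\{t_j : t_j \leq t\}$ and $X^n = X \circ \gamma^n$. For a $p$-rough path $\bX$ we define
\begin{equation}\label{eq:E}
  E^n_t := \sum_j \X_{t_j \wedge t,t_{j+1} \wedge t} = X_0 \otimes X_{0,t} + \X_{0,t} - \sum_j X_{t_j} \otimes X_{t_j \wedge t,t_{j+1} \wedge t}, \qquad A^n := E^n \circ \gamma^n.
\end{equation}
Chen's relation gives
\begin{align}
  \X^n_{s,t} := \sum_{s \leq t_j < t} X_{s,t_j} \otimes X_{t_j,t_{j+1}} &= \X_{s,t} - A^n_{s,t} && \text{for } s \leq t \text{ in } \cP^n, \label{eq:discrete lift}\\
  E^n_{s,t} &= \X_{s,t} + X_{t_j,s} \otimes X_{s,t} && \text{for } s \leq t \text{ in } [t_j,t_{j+1}]. \label{eq:E in cell}
\end{align}

A c\`adl\`ag path $X$ has \emph{Property \textup{(RIE)}} relative to $p$ if $X^n \to X$ uniformly, the Riemann sums in \eqref{eq:E} have a uniform limit $\int_0^\cdot X \otimes \d X$, and there is a single superadditive function $w$ with $|X_{s,t}|^p \leq w(s,t)$ for all $s \leq t$ and $|\X^n_{s,t}|^{p/2} \leq w(s,t)$ for all $n$ and all $s \leq t$ in $\cP^n$. The \emph{canonical lift} $\X_{s,t} = \int_s^t X \otimes \d X - X_s \otimes X_{s,t}$ then defines a $p$-rough path, with $\|\X\|_{p/2} \lesssim w(0,T)^{2/p}$; see \cite[Lemma~2.13]{ALP} and the proof of \cite[Lemma~2.8]{AKLP}. We work with a weaker condition.

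\begin{property}[\textbf{wRIE}]
Let $r \geq \frac{p}{2}$. A $p$-rough path $\bX$ has Property \textup{(wRIE)} relative to $r$ if
\begin{enumerate}
  \item[(i)] $\|X^n - X\|_\infty + \|E^n\|_\infty \to 0$ as $n \to \infty$, and
  \item[(ii)] $\sup_n \|A^n\|_r < \infty$.
\end{enumerate}
\end{property}

\begin{remark}\label{rem:RIE}
By \eqref{eq:discrete lift}, Property \textup{(RIE)} implies Property \textup{(wRIE)} for the canonical lift, with $r = \frac{p}{2}$. Conversely, suppose that \textup{(i)} holds and that $\sum_n \|A^n\|_{p'/2} < \infty$ for some $p' \in [p,3)$. Then $X$ has Property \textup{(RIE)} relative to $p'$, with canonical lift $\bX$. Indeed, one can take for $w(s,t)$ a multiple of $\|X\|_{p',[s,t]}^{p'} + \|\X\|_{p'/2,[s,t]}^{p'/2} + \sum_n \|A^n\|_{p'/2,[s,t]}^{p'/2}$.
\end{remark}

\begin{theorem}\label{thm:main}
Let $\bX$ be a $p$-rough path with Property \textup{(wRIE)} relative to $r$. Let $b$ be bounded and Lipschitz, and let $\sigma \in C^\nu_b$, where $\nu \in (2,3]$ and $\frac{\nu - 2}{p} + \frac1r > 1$. Then the RDE \eqref{eq:intro} driven by $\bX$ has a unique solution $Y$, and for all $p', q \in [p,\infty]$ and $n \in \N$,
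\begin{equation}\label{eq:main}
  \|Y^n - Y\|_{p'} \lesssim |\cP^n|^{\frac12} + \|X^n - X\|_{p'} + \|E^n\|_q^{a}, \qquad a := \frac{1/p + 1/r - 1}{1/r - 1/q} \in (0,1).
\end{equation}
The implicit constant depends only on $p, q, r, \nu$, the dimensions, and upper bounds for $T$, $\|X\|_p$, $\|\X\|_{p/2}$, $\sup_n \|A^n\|_r$ and the norms of $b$ and $\sigma$.
\end{theorem}

By interpolation, $\|X^n - X\|_{p'} \lesssim \|X^n - X\|_\infty^{1 - p/p'}$. Taking $q = \infty$, we see that $\|Y^n - Y\|_{p'} \to 0$ for every $p' > p$. The choice $r = \frac{p}{2}$ gives the following improvement of \eqref{eq:old}.

\begin{corollary}
Let $X$ have Property \textup{(RIE)} relative to $p$, let $b$ be bounded and Lipschitz, and let $\sigma \in C^\nu_b$ with $\nu > p$. Then \eqref{eq:new} holds. It also holds with $\|E^n\|_p^{3-p}$ as its last term.
\end{corollary}

We prepare the proof with four lemmas. The first two will be used again in Section~\ref{sec:converse}, so we state them for the general equation \eqref{eq:RDE}, with $b$ bounded and Lipschitz and $\sigma \in C^\nu_b$, $\nu \in (2,3]$. Fix $n$, and exponents $r \geq \frac{p}{2}$ and $0 < \beta \leq \frac{\nu - 2}{p}$ such that $\theta := \beta + \frac1r > 1$. Then $\kappa := \theta - \frac1p$ satisfies
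\begin{equation}\label{eq:exponents}
  \tfrac1p < \kappa \leq \min\{\tfrac1r, \beta + \tfrac1p\} \leq \tfrac2p.
\end{equation}
Let $V$ be a clock such that
\begin{equation}\label{eq:clock}
  (t - s) + |X_{s,t}|^p + |\X_{s,t}|^{p/2} + |A^n_{s,t}|^r \leq V_{s,t}, \qquad s \leq t.
\end{equation}
The clock may depend on $n$, but implicit constants will depend on it only through an upper bound for $V_T$. We call a path $U$, with derivative $U'$, \emph{$V$-controlled} on a set if, on that set,
\begin{equation*}
  |U'_s| \lesssim 1, \qquad |U'_{s,t}| \lesssim V_{s,t}^\beta, \qquad |R^U_{s,t}| \lesssim V_{s,t}^\kappa.
\end{equation*}
This implies that $|U_{s,t}| \lesssim V_{s,t}^{1/p}$. By \eqref{eq:exponents} and Taylor's formula, the property is preserved under products of bounded paths and under composition with functions in $C^{\nu - 1}_b$. We assume that $H$ is $V$-controlled, which is automatic if $H_t = t$. For a solution $Y$ of \eqref{eq:RDE} we set
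\begin{equation}\label{eq:rho}
  \rho_{s,t} := Y_{s,t} - \int_s^t b(Z_u) \dd u - F_s X_{s,t} - F'_s \X_{s,t}.
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $|\rho_{s,t}| + |\delta \rho_{s,u,t}| \lesssim V_{s,t}^\theta$. The path $Y$ is $V$-controlled on $[0,T]$, and $Y^n$ is $V$-controlled on $\cP^n$.
\end{lemma}

\begin{proof}
Chen's relation gives
\begin{equation}\label{eq:delta rho}
  \delta \rho_{s,u,t} = R^F_{s,u} X_{u,t} + F'_{s,u} \X_{u,t}.
\end{equation}
Comparing $\sigma(Z_u)$ with $\sigma(Z_s + Z'_s X_{s,u})$, we get $|R^F_{s,u}| \lesssim |X_{s,u}|^2 + |R^Z_{s,u}|$. We also have $|F'_{s,u}| \lesssim |X_{s,u}| + |R^Z_{s,u}| + |H'_{s,u}|$ and $|R^Y_{s,u}| \lesssim (u - s) + |\X_{s,u}| + |\rho_{s,u}|$. Hence
\begin{equation}\label{eq:basic}
\begin{split}
  |\delta \rho_{s,u,t}| &\lesssim \big( |X_{s,u}|^2 + |\X_{s,u}| + (u - s) + |R^H_{s,u}| + |\rho_{s,u}| \big) \big( |X_{u,t}| + |\X_{u,t}| \big)\\
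  &\quad + \big( |X_{s,u}| + |H'_{s,u}| \big) |\X_{u,t}|.
\end{split}
\end{equation}
Using for $\X$ only the bound $|\X_{s,t}| \lesssim V_{s,t}^{1/r}$, we obtain $|\delta \rho_{s,u,t}| \lesssim V_{s,t}^\theta + |\rho_{s,u}| V_{s,t}^{1/p}$. Lemma~\ref{lem:sewing} gives $|\rho_{s,t}| \lesssim V_{s,t}^\theta$, and the claims about $\delta\rho$ and $Y$ follow.

For $Y^n$, define $\rho$ on $\cP^n$ by \eqref{eq:rho}, with $Y^n$ and $\X^n$ in place of $Y$ and $\X$, and with the left-point sum in place of the drift integral. This function vanishes on neighbouring points. By \eqref{eq:discrete lift}, $\X^n$ satisfies Chen's relation and $|\X^n_{s,t}| \lesssim V_{s,t}^{1/r}$, so the same argument applies.
\end{proof}

Next we solve the recursion for the error $e := Y - Y^n$ on $\cP^n$. Let
\begin{equation*}
  \xi_j := \rho_{t_j,t_{j+1}} + \int_{t_j}^{t_{j+1}} (b(Z_u) - b(Z_{t_j})) \dd u.
\end{equation*}

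\begin{lemma}\label{lem:linear}
There are matrices $\Phi_{s,t}$, for $s \leq t$ in $\cP^n$, such that
\begin{equation}\label{eq:Duhamel}
  e_t = \Phi_{s,t} e_s + \sum_{s \leq t_j < t} \Phi_{t_{j+1},t} \big( F'_{t_j} A^n_{t_j,t_{j+1}} + \xi_j \big).
\end{equation}
They satisfy $\Phi_{s,t} = \Phi_{u,t} \Phi_{s,u}$, $|\Phi_{s,t} - \Id| \lesssim V_{s,t}^{1/p}$ and $|\Phi_{t_j,t_{j+1}} - \Id| \lesssim h_j + |X_{t_j,t_{j+1}}|$. Moreover, $s \mapsto \Phi_{s,t}$ is $V$-controlled on $\cP^n \cap [0,t]$, uniformly in $t$.
\end{lemma}

\begin{proof}
For $t \in \cP^n$ let $B_t = \int_0^1 \D_y \sigma(H_t,Y^n_t + v e_t) \dd v$. We view it as a linear map from $\R^d$ to $\R^{k \times k}$, so that $(\sigma(H_t,Y_t) - \sigma(H_t,Y^n_t)) x = (B_t x) e_t$. By Lemma~\ref{lem:apriori}, $B$ is bounded and $V$-controlled. Since $b$ is Lipschitz, there are matrices $c_j$ with $|c_j| \lesssim 1$ and $b(H_{t_j},Y_{t_j}) - b(H_{t_j},Y^n_{t_j}) = c_j e_{t_j}$. Put $\Phi_{t_j,t_{j+1}} = \Id + c_j h_j + B_{t_j} X_{t_j,t_{j+1}}$ and extend $\Phi$ multiplicatively. As $A^n_{t_j,t_{j+1}} = \X_{t_j,t_{j+1}}$, the identity \eqref{eq:Duhamel} holds on each cell, and hence in general.

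Define $\widehat{B}_s (x \otimes y) = (B'_s x) y + (B_s y)(B_s x)$ and
\begin{equation*}
  \Gamma_{s,t} = \sum_{s \leq t_j < t} c_j h_j + B_s X_{s,t} + \widehat{B}_s \X^n_{s,t}.
\end{equation*}
Chen's relation yields $\delta \Gamma_{s,u,t} = (B_s X_{u,t})(B_s X_{s,u}) - R^B_{s,u} X_{u,t} - \widehat{B}_{s,u} \X^n_{u,t}$. Since $\theta \leq \frac1p + \frac1r \leq \frac3p$, it follows that $|\Gamma_{u,t} \Gamma_{s,u} - \delta \Gamma_{s,u,t}| \lesssim V_{s,t}^\theta$.

Fix $s_* < t_*$ in $\cP^n$, and on $\cP^n \cap [s_*,t_*]$ let $G_{s,t} = (\Phi_{s,t} - \Id - \Gamma_{s,t}) \Phi_{s_*,s}$. This function vanishes on neighbouring points, and
\begin{equation*}
  \delta G_{s,u,t} = (\Gamma_{u,t} \Gamma_{s,u} - \delta \Gamma_{s,u,t}) \Phi_{s_*,s} + \Gamma_{u,t} G_{s,u}.
\end{equation*}
Lemma~\ref{lem:sewing} therefore gives
\begin{equation}\label{eq:Phi}
  |\Phi_{s_*,t_*} - \Id - \Gamma_{s_*,t_*}| \lesssim V_{s_*,t_*}^\theta \max_{s_* \leq s \leq t_*} |\Phi_{s_*,s}|.
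\end{equation}
Thus $|\Phi_{s,t}| \lesssim 1$ whenever $V_{s,t}$ is below a fixed threshold. Any $[s,t]$ splits into boundedly many such intervals and single cells, so $|\Phi_{s,t}| \lesssim 1$ in general. Now \eqref{eq:Phi} shows that $\Phi_{s,t} = \Id + B_s X_{s,t} + O(V_{s,t}^{1/r})$. Consequently,
\begin{equation*}
  \Phi_{u,t} - \Phi_{s,t} = \Phi_{u,t} (\Id - \Phi_{s,u}) = -\Phi_{s,t} B_s X_{s,u} + O(V_{s,u}^{1/r}),
\end{equation*}
so that $\Phi_{\cdot,t}$ is $V$-controlled with derivative $-\Phi_{\cdot,t} B$.
\end{proof}

We now study the rough path inside a cell. The function $[X]_{s,t} := X_{s,t}^{\otimes 2} - \X_{s,t} - \X_{s,t}^\top$ is additive, and
\begin{equation*}
  \sum_{t_{j+1} \leq t} X_{t_j,t_{j+1}}^{\otimes 2} = [X]_{0,t} + E^n_t + (E^n_t)^\top - (X_t - X^n_t)^{\otimes 2}.
\end{equation*}
Under condition (i) of Property (wRIE), letting $n \to \infty$ shows that each $[X]_{s,t}$ is positive semidefinite. Then $Q_t := \tr [X]_{0,t}$ is a clock, $|[X]_{s,t}| \leq Q_{s,t}$, and $Q_T \lesssim \|X\|_p^2 + \|\X\|_{p/2}$.

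\begin{lemma}\label{lem:cell}
Assume condition \textup{(i)} of Property \textup{(wRIE)}. Then $\X_{u-,u} = 0$ for all $u \in (0,T]$. If $s \leq t$ lie in the same cell of $\cP^n$, then, with an absolute constant,
\begin{equation*}
  |X_{s,t}|^2 + |\X_{s,t}| \lesssim Q_{s,t} + \sup_{s \leq u \leq v \leq t} |E^n_{u,v}|.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:E in cell}, $\Delta E^n_u = \X_{u-,u} + (X_{u-} - X^n_{u-}) \otimes \Delta X_u$. Letting $n \to \infty$ proves the first claim.

Let $s, t \in [t_j,t_{j+1}]$, write $x_u = X_{t_j,u}$, and set $c = \sqrt{2} (Q_{s,t} + 2 \sup_{s \leq u \leq v \leq t} |E^n_{u,v}|)$. For $u \in [s,t]$, the symmetric part of $(x_u + x_s) \otimes (x_u - x_s)$ is
\begin{equation*}
  x_u^{\otimes 2} - x_s^{\otimes 2} = [X]_{s,u} + E^n_{s,u} + (E^n_{s,u})^\top.
\end{equation*}
The symmetric part of a tensor $y \otimes z$ has norm at least $|y||z|/\sqrt{2}$, so
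\begin{equation}\label{eq:two balls}
  |x_u + x_s| \, |x_u - x_s| \leq c, \qquad u \in [s,t].
\end{equation}
If $|x_s|^2 \leq 2c$, then \eqref{eq:two balls} gives $|X_{s,t}|^2 \leq c + 2 |x_s| |X_{s,t}|$, and hence $|X_{s,t}| \leq 4 \sqrt{c}$.

Suppose that $|x_s|^2 > 2c$. One of the two factors in \eqref{eq:two balls} is at least $|x_s|$. Thus $x_u$ lies in one of the two disjoint closed balls of radius $c/|x_s| < |x_s|/2$ around $x_s$ and $-x_s$. The path starts in the first ball and could reach the second only by a jump. At such a jump we would have $|\Delta E^n_u| = |x_{u-}| |\Delta X_u| \geq |x_s|^2/2 > c$, which is impossible. Therefore $|X_{s,t}| \leq c/|x_s|$.

In both cases $|X_{s,t}|^2 + |x_s| |X_{s,t}| \lesssim c$, and \eqref{eq:E in cell} gives $|\X_{s,t}| \lesssim c$.
\end{proof}

For the rest of this subsection we are in the setting of Theorem~\ref{thm:main}, with $H_t = t$ and $\beta = \frac{\nu - 2}{p}$. Put
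\begin{equation*}
  \epsilon = \|E^n\|_q, \qquad \mu = |\cP^n|^{\frac12} + \|X^n - X\|_\infty, \qquad \lambda = \mu + \epsilon^a, \qquad \phi(z) = \min\{\epsilon z^{1/q}, z^{1/r}\}.
\end{equation*}
We choose $V$, with $V_T \lesssim 1$, so that in addition to \eqref{eq:clock} we have $Q_{s,t} \leq V_{s,t}$ and $|E^n_{s,t}| \leq 2\epsilon V_{s,t}^{1/q}$. The latter is automatic if $q = \infty$ or $\epsilon = 0$, and is otherwise achieved by adding a clock for the $q$-variation of $E^n/\epsilon$. The two functions which define $\phi$ cross at $z = \epsilon^{1/(1/r - 1/q)}$. Since $\frac1p + \frac1q < 1 < \frac1p + \frac1r$ and $\frac{a}{q} + \frac{1-a}{r} = 1 - \frac1p$, we have
\begin{equation}\label{eq:phi}
  \int_0^\infty z^{\frac1p - 2} \phi(z) \dd z \lesssim \epsilon^a, \qquad \phi(z) \leq \epsilon^a z^{1 - \frac1p}.
\end{equation}
For $s < t$ in the same cell, we combine the bound $|X_{s,t}|^2 + |\X_{s,t}| \lesssim V_{s,t}^{1/r}$ with Lemma~\ref{lem:cell} and with \eqref{eq:E in cell}, respectively, to get
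\begin{equation}\label{eq:cell bounds}
  |X_{s,t}|^2 + |\X_{s,t}| \lesssim V_{s,t} + \phi(V_{s,t}), \qquad |\X_{s,t}| \lesssim \phi(V_{s,t}) + \mu |X_{s,t}|.
\end{equation}

\begin{lemma}\label{lem:local error}
If $s \leq t$ lie in the same cell of $\cP^n$, then $|\rho_{s,t}| \lesssim \lambda V_{s,t}$.
\end{lemma}

\begin{proof}
Let $s < u < t$ lie in one cell, and let $z = V_{s,t}$. By \eqref{eq:basic}, $|\delta \rho_{s,u,t}| \lesssim S + |\rho_{s,u}| z^{1/p}$, where
\begin{equation*}
  S = \big( |X_{s,u}|^2 + |\X_{s,u}| + (u - s) \big) \big( |X_{u,t}| + |\X_{u,t}| \big) + |X_{s,u}| |\X_{u,t}|.
\end{equation*}
If $\phi(z) \geq z$, then \eqref{eq:clock} and the first bound in \eqref{eq:cell bounds} give $S \lesssim z^{1/p} \phi(z)$.

If $\phi(z) < z$, put $m = \min\{\mu,z^{1/2}\}$. Since $u$ is not the right endpoint of the cell, $|X_{s,u}| \leq 2\mu$. Using both bounds in \eqref{eq:cell bounds}, we find that
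\begin{align*}
  |X_{s,u}|^2 + (u - s) &\lesssim m^2, & |\X_{s,u}| &\lesssim \phi(z) + m^2,\\
  |X_{u,t}| + |\X_{u,t}| &\lesssim z^{1/2}, & |\X_{u,t}| &\lesssim \phi(z) + m z^{1/2}.
\end{align*}
Hence $S \lesssim z^{1/2} (\phi(z) + m^2)$.

In both cases $S \lesssim \psi(z) := z^{1/p} \phi(z) + z^{1/2} \min\{\mu^2,z\}$. By \eqref{eq:phi}, $\int_0^\infty \psi(z) z^{-2} \dd z \lesssim \epsilon^a + \mu$. The claim follows from Lemma~\ref{lem:sewing}, applied on the cell.
\end{proof}

Finally, if a path $U$ vanishes on $\cP^n$ and $p' < \infty$, then
\begin{equation}\label{eq:split}
  \sum_j \|U\|_{p',[t_j,t_{j+1})}^{p'} \leq \|U\|_{p'}^{p'} \leq 3^{p'} \sum_j \|U\|_{p',[t_j,t_{j+1})}^{p'}.
\end{equation}
For the upper bound, use $|U_{s,t}| \leq |U_s| + |U_t|$ for those intervals of a partition which do not lie in a single $[t_j,t_{j+1})$. Each $[t_j,t_{j+1})$ contains at most one left and one right endpoint of such intervals.

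\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution exists by Lemma~\ref{lem:existence}. We prove \eqref{eq:main} for an arbitrary solution $Y$, which also gives uniqueness.

\emph{Step 1.} For $s \leq t$ in $[t_j,t_{j+1})$, it follows from \eqref{eq:rho}, \eqref{eq:phi}, \eqref{eq:cell bounds}, Lemma~\ref{lem:local error} and $t - s \leq \mu V_{s,t}^{1/2}$ that
\begin{equation*}
  |Y_{s,t}| \lesssim |X_{s,t}| + \lambda V_{s,t}^{1/p}.
\end{equation*}
In particular $|Z_{t_j,t}| \lesssim \lambda$, so that $|\xi_j| \lesssim \lambda V_{t_j,t_{j+1}}$. Moreover, by \eqref{eq:split} (or directly, if $p' = \infty$),
\begin{equation}\label{eq:off grid}
  \|Y - Y \circ \gamma^n\|_{p'} \lesssim \|X - X^n\|_{p'} + \lambda.
\end{equation}

\emph{Step 2.} Fix $t_* \in \cP^n$. On $\cP^n \cap [0,t_*]$ define
\begin{equation}\label{eq:G}
  G_{s,t} = \sum_{s \leq t_j < t} \Phi_{t_{j+1},t_*} F'_{t_j} A^n_{t_j,t_{j+1}} - \Phi_{t,t_*} F'_s A^n_{s,t}.
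\end{equation}
This function vanishes on neighbouring points, and
\begin{equation}\label{eq:delta G}
  \delta G_{s,u,t} = (\Phi_{u,t_*} - \Phi_{t,t_*}) F'_s A^n_{s,u} + \Phi_{t,t_*} F'_{s,u} A^n_{u,t}.
\end{equation}
On $\cP^n$ we have $|A^n_{s,t}| \leq 2\phi(V_{s,t})$. Since $H' = 0$, we also have $|F'_{s,t}| \lesssim V_{s,t}^{1/p}$. Thus $|\delta G_{s,u,t}| \lesssim V_{s,t}^{1/p} \phi(V_{s,t})$, and Lemma~\ref{lem:sewing} and \eqref{eq:phi} give $|G_{s,t}| \lesssim \epsilon^a V_{s,t}$. Taking $t = t_*$, we deduce from \eqref{eq:Duhamel} and Step~1 that
\begin{equation*}
  |e_t - \Phi_{s,t} e_s| \lesssim \phi(V_{s,t}) + \lambda V_{s,t} \lesssim \lambda V_{s,t}^{1/p}, \qquad s \leq t \text{ in } \cP^n.
\end{equation*}
With $s = 0$ this gives $|e_t| \lesssim \lambda$. The bound on $\Phi_{s,t} - \Id$ then gives $|e_{s,t}| \lesssim \lambda V_{s,t}^{1/p}$ on $\cP^n$. Hence $\|Y \circ \gamma^n - Y^n\|_{p'} \lesssim \lambda$. Together with \eqref{eq:off grid} and $\|X^n - X\|_\infty \leq \|X^n - X\|_{p'}$, this proves \eqref{eq:main}.
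\end{proof}

\subsection{Sharpness of the error estimate}

For $b = 0$ and $\sigma = \Id$ we have $Y^n - Y = X^n - X$, so the second term of \eqref{eq:main} is attained. The next theorem shows that neither of the other two terms can be improved, however much the remaining terms are weakened. It also shows that the condition $\frac1p + \frac1r > 1$ is needed, even for smooth coefficients.

\begin{theorem}\label{thm:sharp}
Let $T = 1$, and let $\omega \colon [0,\infty) \to [0,\infty)$ be continuous and increasing with $\omega(0) = 0$. In each of the following cases there are a $p$-rough path, partitions with vanishing mesh, and an equation \eqref{eq:intro} with $b = 0$ and $\sigma \in C^\infty_b$, which have the stated properties.
\begin{enumerate}
  \item[(i)] Given $r \in [\frac{p}{2},\frac{p}{p-1})$ and $q \in [p,\infty]$, Property \textup{(wRIE)} holds relative to $r$, and
  \begin{equation*}
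    \omega(|\cP^n|) + \omega(\|X^n - X\|_p) + \omega(\|E^n\|_q) \|E^n\|_q^a = o(|Y^n_1 - Y_1|).
  \end{equation*}
  If $r = \frac{p}{2}$, then Property \textup{(RIE)} holds relative to $p$. If $r \geq \frac32$, then Property \textup{(RIE)} fails for every exponent in $(2,3)$, along every subsequence.
  \item[(ii)] Property \textup{(wRIE)} holds relative to $r = \frac{p}{p-1}$, and $|Y^n_1| \to \infty$.
  \item[(iii)] Property \textup{(RIE)} holds relative to $p$, and
  \begin{equation*}
    \omega(|\cP^n|) |\cP^n|^{\frac12} + \omega(\|X^n - X\|_p) + \omega(\|E^n\|_p) = o(|Y^n_1 - Y_1|).
  \end{equation*}
\end{enumerate}
\end{theorem}

For (i) and (ii) we fix $\chi \in C^\infty_b$ with $\chi(x) = x^2$ on $[-2,2]$, and use the planar equation
\begin{equation}\label{eq:test}
  \d Y^{(1)} = \d X^{(1)}, \qquad \d Y^{(2)} = \chi(Y^{(1)}) \dd X^{(2)}, \qquad Y_0 = 0.
\end{equation}
Producing area by small loops is a standard device. In the next lemma each loop is immediately undone, but the partition sees only the forward traversal.

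\begin{lemma}\label{lem:loops}
For each $n$, let $x^n_1, \ldots, x^n_{M_n} \in [-1,1]$, and let $g^n_0 = 0, g^n_1, \ldots, g^n_{M_n}$ be integer multiples of a positive number depending on $n$. Suppose that the $p$-variations of the sequences $(0,x^n_1,\ldots,x^n_{M_n},0)$ are summable in $n$. Set $S_n = \sum_i x^n_i (g^n_i - g^n_{i-1})$, and let $\eta_n > 0$. Then there are a continuous $p$-rough path over $\R^2$ and partitions $\cP^n$ such that
\begin{equation*}
  |\cP^n| + \|X^n - X\|_p + \|E^n - A^n\|_p \leq \eta_n, \qquad \big| \|A^n\|_r - \sqrt{2} \|g^n\|_r \big| \leq \eta_n \quad \text{for all } r \in [1,\infty],
\end{equation*}
and, for the equation \eqref{eq:test}, $Y_1 = 0$ and $|Y^n_1 - (0,2S_n)| \leq \eta_n$.
\end{lemma}

\begin{proof}
Choose $\ell_n \in (0,1)$ such that all $g^n_i$ are multiples of $\ell_n^2$. On $I_n = [1 - 2^{1-n},1 - 2^{-n}]$, let $X$ be a piecewise linear path which moves along the first axis from the origin to $(x^n_1,0), \ldots, (x^n_{M_n},0)$ and back to the origin. At $(x^n_i,0)$ it makes $|g^n_i - g^n_{i-1}|/\ell_n^2$ \emph{excursions}. An excursion runs once around the square of side $\ell_n$ whose lower side has midpoint $(x^n_i,0)$, with orientation given by the sign of $g^n_i - g^n_{i-1}$, and then retraces this loop backwards. We let each loop in $I_n$ take time at most $\eta_n/2$. There are $K_n = \|g^n\|_1 \ell_n^{-2}$ excursions in $I_n$. Since $p > 2$, we can choose $\ell_n$ so that $K_n \ell_n^p \leq c \min\{2^{-n},\eta_n^p\}$, where $c \in (0,1)$ is a small constant.

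Define $\X$ on $[0,1)$ by Riemann--Stieltjes integration. Then $|\bX_{s,t}|$ is at most the length of $X$ on $[s,t]$, and it vanishes if $[s,t]$ is a complete excursion. Let $\overline{X}$ be the path $X$ with all excursions replaced by constant pieces. It stays on the first axis, so $|\bX_{s,t}| = |\overline{X}_{s,t}|$ if neither $s$ nor $t$ is interior to an excursion. By subadditivity,
\begin{equation*}
  |\bX_{s,t}|^p \lesssim w(s,t) := \|\overline{X}\|_{p,[s,t]}^p + \sum_{J} \big( \text{length of $X$ on } J \cap [s,t] \big)^p,
\end{equation*}
where $J$ runs over the excursion intervals. The function $w$ is superadditive, $w(0,1) \lesssim 1$, and $w(s,1) \to 0$ as $s \to 1$. Hence $\bX$ extends to a continuous $p$-rough path on $[0,1]$. Both $\bX$ and $Y$ have zero increment over each $I_n$, so $Y_1 = 0$.

Let $\cP^n$ have as cells each backward loop in $I_n$ and the interval $[1 - 2^{-m},1]$, for a large $m > n$. Once $m$ is fixed, divide the rest of $[0,1]$, where $X$ is Lipschitz, into very short cells. By \eqref{eq:split} and \eqref{eq:E in cell},
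\begin{equation*}
  \|X^n - X\|_p^p + \|E^n - A^n\|_p^p \lesssim \sum_j w(t_j,t_{j+1}).
\end{equation*}
The backward loops contribute $K_n (4\ell_n)^p$ to this sum, and the other cells arbitrarily little. This proves the first bound if $c$ is small.

Over a backward loop, $\X = \mp \ell_n^2 (\mathrm{e}_1 \otimes \mathrm{e}_2 - \mathrm{e}_2 \otimes \mathrm{e}_1)$, with sign opposite to that of $g^n_i - g^n_{i-1}$. The sum of $|\X_{t_j,t_{j+1}}|$ over all other cells is arbitrarily small. This proves the second bound.

Finally, the backward loops in $I_n$ and the last cell contribute nothing to the Euler scheme. The second component of $Y^n_1$ is thus arbitrarily close to the integral of $(X^{(1)})^2 \dd X^{(2)}$ over the forward loops in $I_n$. By Green's formula, this integral equals $2S_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{(i):} Apply Lemma~\ref{lem:loops} with $M_n = 2m_n$, and with $(x^n_i,g^n_i) = 2^{-n} (m_n^{-1/p},m_n^{-1/r})$ for odd $i$ and $(x^n_i,g^n_i) = (0,0)$ for even $i$. Then $S_n = 4^{-n} m_n^{1 - 1/p - 1/r}$. For small $\eta_n$ we have
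\begin{equation*}
  \|A^n\|_r \leq 4 \cdot 2^{-n}, \qquad \|E^n\|_q \leq 4 m_n^{1/q - 1/r}, \qquad |Y^n_1 - Y_1| \geq S_n \gtrsim 4^{-n} \|E^n\|_q^a.
\end{equation*}
Choose $m_n \geq 2^{n^2}$ so large that $\omega(4 m_n^{1/q - 1/r}) \leq 8^{-n}$, and then $\eta_n$ so small that also $\omega(\eta_n) \leq 2^{-n} S_n$. This gives Property (wRIE) and the stated relation. If $r = \frac{p}{2}$, then Property (RIE) follows from Remark~\ref{rem:RIE}. For every $r' \in [1,r)$ we have $\|g^n\|_{r'} \geq 2^{-n} m_n^{1/r' - 1/r} \to \infty$, so $\|A^n\|_{r'} \to \infty$. By Remark~\ref{rem:RIE}, this rules out Property (RIE) if $r \geq \frac32$.

\emph{(ii):} We use Young's lacunary example \cite{Young36}. Let
\begin{equation*}
  f(t) = \sum_{m=1}^{8^n} 2^{-m/p} \sin(2^{m+1} \pi t), \qquad g(t) = \sum_{m=1}^{8^n} 2^{-m/r} (1 - \cos(2^{m+1} \pi t)).
\end{equation*}
These functions are $\frac1p$- and $\frac1r$-H\"older continuous, uniformly in $n$, and $\int_0^1 f \dd g = 8^n \pi$ by orthogonality. For large $M_n$, let $x^n_i = 2^{-n-1} f(i/M_n)$, and let $g^n_i$ be sufficiently close rational approximations of $2^{-n} g(i/M_n)$, with $g^n_0 = 0$. Then $\|g^n\|_r \lesssim 2^{-n}$ and $S_n \geq 2^n$. It remains to apply Lemma~\ref{lem:loops} with $\eta_n = 2^{-n}$.

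\emph{(iii):} Divide $[1 - 2^{1-n},1 - 2^{-n})$ into $2m_n$ right-open intervals of length $\ell_n = 2^{-n-1}/m_n$. Let the real path $X$ take the values $0$ and $2^{-n} m_n^{-1/2}$ on them alternately, starting with $0$, and let $X_1 = 0$. Then $Q_t = \sum_{s \leq t} |\Delta X_s|^2$ is finite and $|X_{s,t}|^2 \leq Q_{s,t}$. Thus $\X_{s,t} = \frac12 (X_{s,t}^2 - Q_{s,t})$ defines a $p$-rough path. We take $y_0 = 0$ and $\sigma(t,y) = t$ for $t \in [0,1]$, so that $Y_t = \sum_{s \leq t} s \Delta X_s$ for $t < 1$, and $Y$ is continuous at $1$.

Let $\cP^n$ have as cells the $m_n$ intervals of length $\ell_n$ which end at the upward jumps in $I_n$, and $[1 - 2^{-m},1]$ for a large $m$. Divide the rest into very short cells, such that all jump times up to $1 - 2^{-m}$ are partition points. Then $|\cP^n| = \ell_n$, and both $X^n - X$ and $E^n$ vanish before the last cell. Hence $\|X^n - X\|_p$, $\|E^n\|_p$ and $\|A^n\|_{p/2}$ can be made arbitrarily small, and Property (RIE) holds by Remark~\ref{rem:RIE}. On the other hand, $Y_1 - Y^n_1$ is arbitrarily close to
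\begin{equation*}
  m_n \ell_n 2^{-n} m_n^{-1/2} = 2^{-(3n+1)/2} \ell_n^{1/2}.
\end{equation*}
It suffices to choose $m_n$ so large that $\omega(\ell_n) \leq 4^{-n}$.
\end{proof}

\subsection{Necessity of Property (RIE)}\label{sec:converse}

We now return to the general equation \eqref{eq:RDE}. Call a controlled path $(H,H')$ \emph{admissible} if $H$ jumps only at jump times of $X$.

\begin{theorem}\label{thm:converse}
Let $\bX$ be a $p$-rough path, and let $(\cP^n)_{n \in \N}$ be partitions with vanishing mesh. Then the following statements are equivalent.
\begin{enumerate}
  \item[(a)] For every admissible $H$, every bounded Lipschitz $b$, every $\sigma \in C^\nu_b$ with $\nu \in (p,3]$, and every solution $Y$ of \eqref{eq:RDE}, the Euler approximations converge uniformly to $Y$.
  \item[(b)] For every admissible integrand $H$, we have $\sum_{t_{j+1} \leq t} H_{t_j} X_{t_j,t_{j+1}} \to \int_0^t H \dd \bX$ uniformly in $t$.
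  \item[(c)] $\bX$ has Property \textup{(wRIE)} relative to every $r > \frac{p}{2}$.
  \item[(d)] Every subsequence of $(\cP^n)_{n \in \N}$ has a further subsequence along which $X$ has Property \textup{(RIE)} relative to every $p' \in (p,3)$, with canonical lift $\bX$.
\end{enumerate}
\end{theorem}

That Property (RIE) implies (b) is known from \cite{PP,ALP} and \cite[Theorem~B.2]{AKLP}. The main point here is the reverse direction.

\begin{proof}
\emph{(a) $\Rightarrow$ (b):} Take $b = 0$, and $\sigma(h,y) = h$ for $h$ in a ball containing the range of $H$.

\emph{(b) $\Rightarrow$ (c):} Constant integrands show that $X^n \to X$ uniformly. The integrand $H = X \otimes \cdot$ has rough integral $X_0 \otimes X_{0,t} + \X_{0,t}$, so \eqref{eq:E} then shows that $E^n \to 0$ uniformly.

Fix $\beta \in (1 - \frac2p,\frac1p]$. Let $\mathcal{C}$ be the Banach space of continuous paths $U$ with values in the dual of $\R^d \otimes \R^d$ and finite norm $|U_0| + \|U\|_{1/\beta}$. Consider the continuous linear functionals
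\begin{equation*}
  \Lambda_n(U) = \sum_j U_{t_j} \X_{t_j,t_{j+1}}, \qquad U \in \mathcal{C}.
\end{equation*}
By Lemma~\ref{lem:paraproduct}, each $U \in \mathcal{C}$ is the derivative $H'$ of an admissible integrand $H$. The sums $\sum_j H_{t_j} X_{t_j,t_{j+1}} + \Lambda_n(U)$ are bounded in $n$ by \eqref{eq:remainder}, and so (b) implies that $\sup_n |\Lambda_n(U)| < \infty$. By the uniform boundedness principle, $C := \sup_n \|\Lambda_n\| < \infty$.

Let $0 = s_0 < \cdots < s_m = T$ be points of $\cP^n$, and let $u_0, \ldots, u_{m-1}$ satisfy $\sum_i |u_i|^{1/\beta} \leq 1$. Put $U_{t_j} = u_i$ for $s_i \leq t_j < s_{i+1}$ and $U_T = 0$, and interpolate linearly on the cells. By convexity, the variation of $U$ is attained on points of $\cP^n$, so the norm of $U$ is at most $3$. Thus $|\sum_i u_i A^n_{s_i,s_{i+1}}| = |\Lambda_n(U)| \leq 3C$. By duality, $\|A^n\|_{1/(1-\beta)} \leq 3C$. As $\beta \searrow 1 - \frac2p$, we have $\frac{1}{1-\beta} \searrow \frac{p}{2}$, which proves (c).

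\emph{(c) $\Rightarrow$ (a):} Choose $\beta \in (1 - \frac2p,\frac{\nu - 2}{p}]$ so small that $H$ satisfies \eqref{eq:controlled}, and then $r > \frac{p}{2}$ with $\theta = \beta + \frac1r > 1$. There are clocks $V$, bounded uniformly in $n$, for which \eqref{eq:clock} holds and $H$ is $V$-controlled. Hence Lemmas~\ref{lem:apriori} and~\ref{lem:linear} apply.

Since $\X_{t-,t} = 0$, the path $Z = (H,Y)$ jumps only when $X$ does. For a c\`adl\`ag path $U$, we have $U \circ \gamma^n \to U$ uniformly if and only if each jump time of $U$ lies in all but finitely many $\cP^n$; see \cite[Proposition~B.1]{AKLP}. Therefore
\begin{equation*}
  \eta_n := \|E^n\|_\infty + \|X^n - X\|_\infty + \|Z \circ \gamma^n - Z\|_\infty \longrightarrow 0.
\end{equation*}
For $s < u < t$ in one cell we have $|R^F_{s,u}| \lesssim \eta_n$ and, by \eqref{eq:E in cell}, $|\X_{u,t}| \lesssim \eta_n$. By \eqref{eq:delta rho} and Lemma~\ref{lem:apriori}, it follows that $|\delta \rho_{s,u,t}| \lesssim \min\{\eta_n,V_{s,t}^\theta\}$. By \eqref{eq:delta G}, the same bound holds on $\cP^n$ for $\delta G$, with $G$ as in \eqref{eq:G}. Lemma~\ref{lem:sewing} gives $\sum_j |\rho_{t_j,t_{j+1}}| + |G_{0,t_*}| \lesssim \eta_n^{1 - 1/\theta}$. From \eqref{eq:Duhamel} we conclude that $\|Y^n - Y\|_\infty \lesssim \eta_n + \eta_n^{1 - 1/\theta}$.

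\emph{(c) $\Leftrightarrow$ (d):} Under (c), interpolation gives $\|A^n\|_r \to 0$ for every $r > \frac{p}{2}$. Any subsequence thus has a further subsequence $(n_i)$ with $\|A^{n_i}\|_{p/2 + 1/i} \leq 2^{-i}$, and Remark~\ref{rem:RIE} yields (d). If (c) fails, then along some subsequence either $\|X^n - X\|_\infty + \|E^n\|_\infty$ stays away from zero, or $\|A^n\|_r \to \infty$ for some $r > \frac{p}{2}$. By Remark~\ref{rem:RIE}, both possibilities contradict (d).
\end{proof}

\begin{remark}
For the smaller class of equations \eqref{eq:intro} with $\sigma \in C^3_b$, Theorems~\ref{thm:main} and~\ref{thm:sharp} identify exactly those $r$ for which Property \textup{(wRIE)} implies convergence. We do not obtain a condition which is necessary and sufficient for each individual path in that class. We also do not treat the borderline regularity $\nu = p$.
\end{remark}

\section{Applications to stochastic differential equations}\label{sec:SDE}

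Let $X$ be a c\`adl\`ag semimartingale on a filtered probability space which satisfies the usual conditions. Its It\^o lift $\X_{s,t} = \int_s^t (X_{u-} - X_s) \otimes \d X_u$ almost surely defines a $p$-rough path for every $p \in (2,3)$; see \cite[Theorem~6.5]{FZ}. For partitions consisting of stopping times, we have $E^n = \int_0^\cdot (X_{u-} - X^n_{u-}) \otimes \d X_u$.

We call $(y_0,b,\sigma)$ \emph{regular data} if $b$ is bounded and Lipschitz and $\sigma \in C^\nu_b$ for some $\nu \in (2,3]$. Below, $Y$ is the solution of the RDE \eqref{eq:intro} driven by the It\^o lift. The null sets do not depend on the data, which may therefore be chosen after the sample path is known. For fixed data, $Y$ agrees almost surely with the It\^o solution, since the Euler scheme converges to the latter in probability.

\subsection{It\^o processes}

Let $X_t = x_0 + \int_0^t \alpha_s \dd s + \int_0^t \Sigma_s \dd W_s$, where $W$ is a Brownian motion, and $\alpha$ and $\Sigma$ are predictable and locally bounded.

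\begin{theorem}\label{thm:Ito}
Let $(\cP^n)_{n \in \N}$ be deterministic partitions with $|\cP^n| \log n \to 0$. On an event of probability one, for all regular data there is a finite $C$ such that
\begin{equation*}
  \|Y^n - Y\|_\infty \leq C \lambda_n \quad \text{for all } n \in \N, \qquad \text{where} \quad \lambda_n := \sqrt{|\cP^n| \log (2nT/|\cP^n|)}.
\end{equation*}
\end{theorem}

\begin{remark}
Let $X = W$. For $Y = W$ and equidistant partitions with $N_n \geq n$ cells, the error is at least $\max_j |W_{t_j,t_{j+1}}|$, which is almost surely of order $\lambda_n$. So the rate is sharp. For fixed coefficients and convergence in mean, this rate is known from \cite{MG}.

The mesh condition is Dudley's condition \cite{Dudley} for the almost sure convergence of the quadratic variation of $W$. This convergence follows from that of the Euler scheme for all regular data, and it can fail if $|\cP^n| = O(1/\log n)$; see \cite{FdlV}. Finally, Davie \cite{Davie} showed that convergence for all coefficients simultaneously fails in $C^\nu$ with $\nu < 2$.
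\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Ito}]
By localization, we may take $\alpha$ and $\Sigma$ to be bounded. It is enough to find, for each rational $p \in (2,3)$, an event which works for all $\nu > p$. We write $h = |\cP^n|$.

\emph{Step 1.} We first estimate the rough path on the cells. Let
\begin{equation*}
  \zeta_j = h_j^{1/2} + h_j^{1/p} \sup_{t_j \leq s < t \leq t_{j+1}} \frac{|\bX_{s,t}|}{(t - s)^{1/p}}.
\end{equation*}
The Burkholder--Davis--Gundy constant in $L^m$ for continuous martingales is $O(\sqrt{m})$. Hence, conditionally on $\cF_{t_j}$, the $L^m$ norm of $|\bX_{s,t}|$ is $O(\sqrt{m(t - s)})$ for $t_j \leq s \leq t$. By subadditivity and dyadic chaining, $\zeta_j \lesssim h_j^{1/2} + \sum_{l \geq 0} 2^{l/p} \max |\bX_{s,t}|$, where the maximum is over the $2^l$ dyadic subintervals of the cell. The conditional $L^m$ norm of $\zeta_j$ is thus at most a multiple of $\sqrt{m h_j} \sum_l 2^{l(1/p + 1/m - 1/2)}$, which is $O(\sqrt{m h_j})$ for large $m$. Therefore, for a constant $c > 0$,
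\begin{equation*}
  \E[\exp(c \zeta_j^2/h_j) \,|\, \cF_{t_j}] \leq 2.
\end{equation*}
By Jensen's inequality, $\E[\exp(c \zeta_j^2/h) \,|\, \cF_{t_j}] \leq 2^{h_j/h}$. Hence $\E[\exp(c \sum_j \zeta_j^2/h)] \leq 2^{T/h}$, and so $\P(c \sum_j \zeta_j^2 > T + 2h \log n) \leq n^{-2}$. For $x = 2 \log(2nT/h) \geq 1$ we also have
\begin{equation*}
  \sum_j \P(c \zeta_j^2 > hx) \leq \sum_j 2 \exp(-xh/h_j) \leq \sum_j \frac{2h_j}{h} \exp(-x) \leq n^{-2}.
\end{equation*}
By the Borel--Cantelli lemma there is a deterministic $C_1$ such that, almost surely for large $n$,
\begin{equation}\label{eq:zeta}
  \|A^n\|_1 \leq \sum_j \zeta_j^2 \leq C_1, \qquad \max_j \zeta_j \leq C_1 \lambda_n.
\end{equation}

\emph{Step 2.} We represent all controlled paths through one adapted $\ell^2$-valued process. Let $r = \frac{p}{2}$, and let $V$ be the adapted clock
\begin{equation*}
  V_t = t + \|X\|_{p,[0,t]}^p + \|\X\|_{r,[0,t]}^{r} + \|A^n\|_{r,[0,t]}^{r}.
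\end{equation*}
By \eqref{eq:zeta}, $V_T$ is almost surely bounded in $n$. For $t \in \cP^n$ and $m \geq 0$, let $\tau_m(t)$ be the first $s \in \cP^n$ with $\lfloor 2^m V_s \rfloor = \lfloor 2^m V_t \rfloor$. Define the $\cF_t$-measurable vector $K_t = (K^{m,i}_t)_{m,i \geq 0}$ by
\begin{equation*}
  K^{m,i}_t = 2^{-m(\frac12 - \frac1p)} \1_{\{\lfloor 2^m V_t \rfloor = i\}} \big( 1, 2^{m/p} X_{\tau_m(t),t} \big) \in \R^{1+d}.
\end{equation*}
Since $|X_{\tau_m(t),t}|^p \leq 2^{-m}$, the $\ell^2$ norm of $K_t$ is bounded by a constant depending only on $p$.

Fix a sample point and $\nu \in (p,3]$, and let $\beta = \frac{\nu - 2}{p}$, so that $\theta = \frac{\nu}{p} > 1$. We claim that every bounded real $V$-controlled path $U$ on $\cP^n \cap [0,t_*]$ can be written as
\begin{equation}\label{eq:feature}
  U_t = \langle z,K_t \rangle, \qquad \text{with} \quad |z|_{\ell^2} \lesssim 1.
\end{equation}
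Let $U^m_t = U_{\tau_m(t)} + U'_{\tau_m(t)} X_{\tau_m(t),t}$. Since $V$ is strictly increasing, $U^m = U$ for large $m$. With $u = \tau_m(t)$ and $s = \tau_{m-1}(u) = \tau_{m-1}(t)$, we have $U^m_t - U^{m-1}_t = R^U_{s,u} + U'_{s,u} X_{u,t}$. Hence $U_t = \langle z,K_t \rangle$ for
\begin{equation*}
  z^{0,i} = (U_u,U'_u), \qquad z^{m,i} = 2^{m(\frac12 - \frac1p)} \big( R^U_{s,u}, 2^{-m/p} U'_{s,u} \big), \quad m \geq 1.
\end{equation*}
Here $u$ is the first point of $\cP^n \cap [0,t_*]$ with $\lfloor 2^m V_u \rfloor = i$, $s = \tau_{m-1}(u)$, and $z^{m,i} = 0$ if there is no such point. At level $m$ there are $O(2^m)$ non-zero entries, each of size $O(2^{m(1/2 - \theta)})$. Thus $|z|_{\ell^2}^2 \lesssim \sum_m 2^{2m(1 - \theta)}$, which proves \eqref{eq:feature}.

\emph{Step 3.} Consider the Hilbert space valued It\^o integral
\begin{equation*}
  \cI^n_t = \int_0^t (1,K_{\gamma^n_s}) \otimes (X_s - X^n_s) \otimes \d X_s.
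\end{equation*}
Its first component is $E^n$, and for $t \in \cP^n$ it equals $\sum_{t_j < t} (1,K_{t_j}) \otimes \X_{t_j,t_{j+1}}$. When \eqref{eq:zeta} holds, its drift part is $O(\lambda_n)$, and its martingale part $M$ satisfies $\tr \langle M \rangle_T \lesssim \sum_j h_j \zeta_j^2$. Thus $\tr \langle M \rangle_T \leq v := C_2 h$, with $C_2$ deterministic. We use the dimension-free inequality
\begin{equation*}
  \P\big( \|M\|_\infty \geq x, \ \tr \langle M \rangle_T \leq v \big) \leq 2 \exp(-x^2/(2v));
\end{equation*}
cf.~\cite{KS,Pinelis}. It holds because, by It\^o's formula, $\cosh(y|M|) \exp(-\frac{y^2}{2} \tr \langle M \rangle)$ is a supermartingale for $y = x/v$. We take $x = 2\sqrt{v \log n}$ and apply the Borel--Cantelli lemma, which shows that $\|\cI^n\|_\infty \lesssim \lambda_n$ almost surely. In particular, Property (wRIE) holds relative to $\frac{p}{2}$.

\emph{Step 4.} None of the null sets above involves the data. Fix a sample point outside them, and regular data with $\nu > p$. On the cell $[t_j,t_{j+1}]$, the clock with increments $v_{s,t} = \zeta_j^p (t - s)/h_j$ satisfies $|\bX_{s,t}| \leq v_{s,t}^{1/p}$ and $t - s \leq v_{s,t}^{2/p}$. By \eqref{eq:basic} and Lemma~\ref{lem:sewing}, we get $|\rho_{s,t}| \lesssim v_{s,t}^{3/p}$ on this cell. It follows that $|Y_{t_j,t}| \lesssim \zeta_j \lesssim \lambda_n$ on the cell, and that $|\xi_j| \lesssim \zeta_j^3$.

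In \eqref{eq:Duhamel}, replacing $\Phi_{t_{j+1},t}$ by $\Phi_{t_j,t}$ changes the $j$-th term by $O(\zeta_j^3)$. Hence, for $t \in \cP^n$,
\begin{equation*}
  |e_t| \lesssim \Big| \sum_{t_j < t} \Phi_{t_j,t} F'_{t_j} \X_{t_j,t_{j+1}} \Big| + \sum_j \zeta_j^3.
\end{equation*}
The second sum is $O(\lambda_n)$ by \eqref{eq:zeta}. Since $F'$ is a $C^{\nu-1}_b$ function of $Z$, the path $\Phi_{\cdot,t} F'$ is bounded and $V$-controlled, by Lemmas~\ref{lem:apriori} and~\ref{lem:linear}. Applying \eqref{eq:feature} to its components, we bound the first sum by a multiple of $|\cI^n_t| \lesssim \lambda_n$.
\end{proof}

\subsection{C\`adl\`ag semimartingales}

For a general c\`adl\`ag semimartingale $X$ we use hitting times, following \cite{Bichteler,Karandikar}. Let $\cP^n$ consist of $\tau^n_0 = 0$ and
\begin{equation*}
  \tau^n_{j+1} = \inf \big\{ t > \tau^n_j : (t - \tau^n_j)^{1/2} + |X_t - X_{\tau^n_j}| \geq 2^{-n} \big\} \wedge T.
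\end{equation*}

\begin{proposition}
On an event of probability one, for all regular data, all $p' \in (2,\infty]$ and all $\epsilon > 0$, there is a finite $C$ such that
\begin{equation*}
  \|Y^n - Y\|_{p'} \leq C \, 2^{-n(1 - \frac{2}{p'} - \epsilon)}, \qquad n \in \N.
\end{equation*}
\end{proposition}

\begin{proof}
Fix a rational $p \in (2,3)$. We have $|\cP^n|^{1/2} \leq 2^{-n}$ and $\|X^n - X\|_\infty \leq 2^{-n}$. Every cell but the last satisfies $h_j \geq 4^{-n-1}$ or $|X_{t_j,t_{j+1}}| \geq 2^{-n-1}$, so $N_n \lesssim 2^{np}$ almost surely.

Write $X$ as the sum of a finite variation process and a locally square integrable martingale $M$. By localization, we may take $M$ to be square integrable. The finite variation part contributes $O(2^{-n})$ to $\|E^n\|_p$. L\'epingle's inequality \cite{Lepingle} states that $\E[\|L\|_p^2] \lesssim \E[|L_T|^2]$ for martingales $L$. It gives $\E[\|\int_0^\cdot (X_- - X^n_-) \otimes \d M\|_p^2] \lesssim 4^{-n}$. By the Borel--Cantelli lemma, $\|E^n\|_p \lesssim n 2^{-n}$ almost surely. For $r \in (\frac{p}{2},p)$, H\"older's inequality now gives
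\begin{equation*}
  \|A^n\|_r \leq N_n^{1/r - 1/p} \|E^n\|_p \lesssim n 2^{n(p/r - 2)} \longrightarrow 0,
\end{equation*}
so Property (wRIE) holds relative to $r$. If $p$ is close to $2$ and $r$ is close to $1$, then Theorem~\ref{thm:main} applies with $q = p$, and yields $\|Y^n - Y\|_{p'} \lesssim 2^{-n(1 - p/p')} + (n 2^{-n})^a$. Since $a \to 1$ as $(p,r) \to (2,1)$, the claim follows.
\end{proof}

The partitions in \cite[Proposition~3.11]{AKLP} are defined without the square root. For them, the same proof gives the uniform rate $2^{-n/2}$, in place of $2^{-n(1/3 - \epsilon)}$.

\appendix

\section{Proof of Lemma~\ref{lem:sewing}}\label{app:sewing}

\begin{proof}[Proof of Lemma~\ref{lem:sewing}]
\emph{Step 1.} Let $K = 0$. A partition of $[s,t]$ with $m \geq 1$ interior points has an interior point $u_i$ with $V_{u_{i-1},u_{i+1}} \leq 2V_{s,t}/m$. Removing it changes the sum of $G$ by at most $\psi(2V_{s,t}/m)$. Removing all interior points in turn and using (a), we get
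\begin{equation}\label{eq:Young}
  |G_{s,t}| \leq \sum_{m \geq 1} \psi\Big( \frac{2V_{s,t}}{m} \Big) \leq 2 \int_{1/2}^\infty \psi\Big( \frac{2V_{s,t}}{y} \Big) \dd y = 4 V_{s,t} \int_0^{4V_{s,t}} \psi(z) z^{-2} \dd z.
\end{equation}

\emph{Step 2.} Let $K > 0$. We may replace $V$ by $V + \eta \widetilde{V}$ and let $\eta \to 0$ at the end, so we assume that $|G_{s,t}|$ is bounded by a multiple of $V_{s,t}$. Fix $s_* < t_*$ in $I$, restrict $I$ to $[s_*,t_*]$, and set $\lambda = 4 \int_0^{4V_{s_*,t_*}} \psi(z) z^{-2} \dd z$. Choose $\vartheta > 0$ with $4Kp(4\vartheta)^{1/p} = \frac12$. Let $N < \infty$ be the smallest constant such that $|G_{s,t}| \leq N V_{s,t}$ whenever $V_{s,t} \leq \vartheta$. Applying Step~1 on such intervals, with $\psi(z) + KN z^{1 + 1/p}$ in place of $\psi(z)$, gives $N \leq \lambda + N/2$. Thus $N \leq 2\lambda$.

Let $\tau_0 = s_*$ and $\tau_{i+1} = \inf\{t \in I : V_t \geq V_{\tau_i} + \vartheta\} \wedge t_*$. By right-continuity, $t_*$ is reached after at most $1 + V_T/\vartheta$ steps. If $\tau_i \leq s < u < t \leq \tau_{i+1}$, then $V_{s,u} < \vartheta$. Hence Step~1, with $\psi(z) + 2K\lambda z^{1 + 1/p}$, gives $|G_{\tau_i,\tau_{i+1}}| \lesssim \lambda V_{\tau_i,\tau_{i+1}}$. Finally, by (b),
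\begin{equation*}
  |G_{s_*,\tau_{i+1}}| \leq (1 + K V_T^{1/p}) |G_{s_*,\tau_i}| + |G_{\tau_i,\tau_{i+1}}| + \psi(V_{s_*,t_*}).
\end{equation*}
The bound on the series in \eqref{eq:Young} shows that $\psi(V_{s_*,t_*}) \leq \lambda V_{s_*,t_*}$. Induction over $i$ now gives $|G_{s_*,t_*}| \lesssim \lambda V_{s_*,t_*}$.
\end{proof}

\section{The existence of solutions and of controlled paths}

\begin{lemma}\label{lem:existence}
Under the assumptions of Theorem~\ref{thm:main}, the RDE \eqref{eq:intro} has a solution.
\end{lemma}

\begin{proof}
Let $b_m$ and $\sigma_m$ be mollifications of $b$ and $\sigma$. For coefficients in $C^\infty_b$ a solution $Y^{[m]}$ exists by \cite[Theorem~2.2]{AKLP}. Fix a clock as in \eqref{eq:clock}. The bounds of Lemma~\ref{lem:apriori} hold uniformly in $m$. In particular, the paths $Y^{[m]}$ are uniformly $\frac1p$-H\"older functions of $V$, and $|R^{Y^{[m]}}_{s,t}| \lesssim V_{s,t}^{2/p}$ by \eqref{eq:rho}. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $Y$ for which $(Y,F)$ is controlled. The integrands and their derivatives converge uniformly to $F$ and $F'$. By \eqref{eq:delta rho}, the difference $G^m$ of the remainders of the corresponding rough integrals satisfies $|\delta G^m_{s,u,t}| \lesssim \min\{\eta_m,V_{s,t}^\theta\}$, with $\eta_m \to 0$. By Lemma~\ref{lem:sewing} the rough integrals converge, so $Y$ is a solution.
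\end{proof}

The last lemma is a variant of the Lyons--Victoir extension theorem \cite{LV}. We prove it by a paraproduct construction, in the spirit of \cite{GIP}.

\begin{lemma}\label{lem:paraproduct}
Let $\beta \in (1 - \frac2p,\frac1p]$, and let $U$ be a continuous path of linear maps on $\R^d$ with $\|U\|_{1/\beta} < \infty$. Then there is an admissible controlled path $(H,H')$ with $H' = U$.
\end{lemma}

\begin{proof}
The clock $V_t = t + \|X\|_{p,[0,t]}^p + \|U\|_{1/\beta,[0,t]}^{1/\beta}$ jumps only when $X$ does, since the variation function of a path inherits its one-sided continuity; see \cite[Chapter~3]{DN}. By the extension theorem for H\"older functions, $X = x \circ V$ and $U = g \circ V$, where $x$ is $\frac1p$-H\"older and $g$ is $\beta$-H\"older on $[0,V_T]$.

Let $x^m$ and $g^m$ be their piecewise linear interpolations on the grid of width $2^{-m} V_T$, and let $x^{-1} = 0$. The series $f = \sum_{m \geq 0} g^m (x^m - x^{m-1})$ converges uniformly. For $s < t$ we have
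\begin{equation*}
  f_{s,t} - g_s x_{s,t} = \sum_{m \geq 0} f^m_{s,t}, \qquad \text{where} \quad f^m := (g^m - g_s)(x^m - x^{m-1}).
\end{equation*}
If $2^{-m} \leq t - s$, then $|f^m| \lesssim (t - s)^\beta 2^{-m/p}$ on $[s,t]$. If $2^{-m} > t - s$, then $f^m$ has Lipschitz constant $O(2^{m(1 - \beta - 1/p)})$ on $[s,t]$. Since $\beta + \frac1p < 1$, summation gives $|f_{s,t} - g_s x_{s,t}| \lesssim (t - s)^{\beta + 1/p}$. The path $H = f \circ V$ has the required properties.
\end{proof}

\end{document}
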